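# The sharp symmetry-breaking width for NLS ground states on a fractured strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the nonlinear Schrödinger equation on a strip with an attractive δ interaction, Kikuchi, Shakarov and Tomioka showed that a pitchfork branch leaves the line soliton at a width $L_*$ when $p\ge2$. We prove that this local threshold is the global one. For every $p>1$ and every attractive strength, the line soliton is the unique action ground state if and only if $L\le L_*$. The pitchfork exists for all $p>1$, is analytic, is always supercritical, and consists of ground states. For $1<p\le2$, the same width is the threshold at fixed mass, and both the critical line soliton and the branch are orbitally stable.

## 1. Introduction

Let $p>1$, $q=p+1$, $\gamma\le0$ and $\omega>\gamma^2/4$. On $\Sigma_L=\mathbb R\times(0,L)$, with Neumann conditions, consider
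$$-\Delta u+\omega u+\gamma\delta_0(x)u=|u|^{p-1}u. \tag{1}$$
The *line soliton* $\phi=\phi_\omega(x)$ is the positive even $H^1$ solution that is independent of $y$. The operator
$$A=-\partial_x^2+\gamma\delta_0+\omega-p\phi^{p-1}$$
has a simple lowest eigenvalue $-\lambda<0$, with an even eigenfunction $\chi>0$, $\int\chi^2=1$. Put
$$L_*=\pi/\sqrt\lambda,\qquad M(\omega)=\int_{\mathbb R}\phi_\omega^2 .$$

An *action ground state* is a minimizer of the action on the Nehari manifold. Equivalently, it is a solution of (1) that minimizes the left side of (2) below at fixed $L^q$ norm. An *energy ground state* is a minimizer, at fixed mass $\int|u|^2$, of
$$E(u)=\frac12\int_{\Sigma_L}|\nabla u|^2+\frac\gamma2\int_0^L|u(0,y)|^2dy-\frac1q\int_{\Sigma_L}|u|^q .$$

### Previous results

**The case $\gamma<0$.** Kikuchi, Shakarov and Tomioka [KST, Theorem 1.2] construct, for $p\ge2$, a local $C^2$ branch of positive solutions on strips of width $L(a)$, with $L(0)=L_*$ and $L'(0)=0$. They treat the sign of $L''(0)$, and hence the stability of the branch, only for small $|\gamma|$. For $p<5$ they show that $\phi$ is stable if $L<L_*$ and unstable if $L>L_*$. The case $L=L_*$ is left open.

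Le Coz and Shakarov [LS] prove that ground states exist. For $p<3$ and fixed mass per unit width, they show that energy ground states are independent of $y$ below one width and depend on $y$ above another. Neither width is identified.

**The case $\gamma=0$.** The sharp threshold for action ground states follows from the theorem of Dolbeault, Esteban and Loss [DEL] on Caffarelli–Kohn–Nirenberg inequalities. See [FP] for quantitative stability at the threshold and [FLZ] for other powers of the gradient. These inequalities have no trace term.

The bifurcation was studied by Yamazaki [Y1] and, for all $p>1$, in [ABIK]. Stability at the critical width was studied for $p\ge2$ in [Y1], and for small solitons in a bounded potential in [Y2].

At fixed mass, a threshold exists by Terracini, Tzvetkov and Visciglia [TTV]. Soave, Verzini and Villata [SVV] extend this to graph cross-sections and compute the threshold for *local* minimality. Their global threshold is defined implicitly.

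### New results

**Theorem A.** *Let $p>1$, $\gamma\le0$ and $\omega>\gamma^2/4$. If $L\le L_*$, then every $u\in H^1(\Sigma_L)$ satisfies*
$$\int_{\Sigma_L}\big(|\nabla u|^2+\omega|u|^2\big)+\gamma\int_0^L|u(0,y)|^2dy\ \ge\ \Big(L\int_{\mathbb R}\phi^q\Big)^{1-2/q}\|u\|_{L^q(\Sigma_L)}^2. \tag{2}$$
*Equality holds only for multiples of $\phi$, and their translates if $\gamma=0$. If $L>L_*$, then (2) fails and every action ground state depends on $y$.*

**Theorem B.** *Let $1<p\le2$, $\gamma\le0$ and $\omega>\gamma^2/4$. If $L\le L_*$, the energy ground states of mass $LM(\omega)$ are exactly the functions $e^{i\vartheta}\phi$, and their translates if $\gamma=0$. If $L>L_*$, every energy ground state of this mass depends on $y$.*

For these $p$, the function $M$ is an increasing bijection onto $(0,\infty)$. So Theorem B covers every mass, and both widths of [LS] can be taken equal to $L_*$.

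**Theorem C.** *Let $p>1$, $\gamma<0$ and $\omega>\gamma^2/4$. For small $|a|$ there are positive solutions of (1) on $\Sigma_{L(a)}$ of the form*
$$u_a=\phi+a\chi\cos\frac{\pi y}{L(a)}+O(a^2)\,\phi .$$
*After rescaling $y$, the map $a\mapsto(L(a),u_a)$ is real-analytic into $\mathbb R\times H^1$. The function $L(a)$ is even, $L(0)=L_*$, and*
$$L''(0)\ \ge\ \frac{p(p-1)L_*}{4\lambda}\int_{\mathbb R}\phi^{p-3}\chi^4\ >\ 0. \tag{3}$$
*The action ground states on $\Sigma_{L(a)}$ are exactly the functions $e^{i\vartheta}u_{\pm a}$.*

**Theorem D.** *In Theorem C, assume also $p\le2$. For small $|a|$, the solution $u_a$ is an energy ground state and is orbitally stable. This includes $a=0$, the line soliton at the critical width.*

Theorem A is new for $\gamma<0$; for $\gamma=0$ it is due to [DEL]. To my knowledge Theorem B is new even for $\gamma=0$. Theorem C strengthens [KST, Theorem 1.2]. We do not classify positive solutions other than ground states, and we make no stability claim for $p>2$.

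Some restriction on $p$ is necessary in Theorem B. For $p=3$, $\gamma=0$, $\omega=1$, the mass $L_*M$ equals $4\pi/\sqrt3>2\pi$. At any mass above $2\pi$, Gaussians concentrating at a boundary point have energy tending to $-\infty$. Fix one with energy below that of $\phi$. By continuity, the conclusion of Theorem B fails for $p$ near $3$ and $\gamma$ near $0$.

**Method.** We transport the $x$-marginal of $|u|^q$, or of $|u|^2$, onto that of $\phi$. We then complete a square in each Fourier mode, using the transported logarithmic derivatives of $\phi$ and $\chi$. This reduces Theorems A and B to inequalities on the circle. The use of transport is inspired by [CNV], and the Riccati substitution by [BL].

## 2. Normalization and the eigenfunction

Set
$$\kappa=\frac{p-1}2,\qquad \alpha=\frac1\kappa,\qquad n=2\alpha+2,\qquad\text{so that } q=2+2\kappa=n\kappa .$$
The scaling $u\mapsto c^\alpha u(cx,cy)$ maps $(\omega,\gamma,L)$ to $(c^2\omega,c\gamma,L/c)$ and preserves all four theorems. We may therefore take $\omega=\alpha^2$ and $\gamma=-2\alpha\tau$, with $0\le\tau<1$. For $x\ge0$ put
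$$t(x)=\tanh(x+\operatorname{artanh}\tau),\qquad \rho=t'=1-t^2 .$$
Then
$$\phi^{p-1}=\alpha(\alpha+1)\rho,\qquad p\phi^{p-1}=(\alpha+1)(\alpha+2)\rho,\qquad \phi'=-\alpha t\phi .$$
For general $\omega$, scaling gives
$$M(\omega)=C_p\,\omega^{\alpha-1/2}\int_{|\gamma|/(2\sqrt\omega)}^1(1-s^2)^{\alpha-1}ds. \tag{4}$$
For $p<5$ this increases from $0$ to $\infty$.

On $x\ge0$ define
$$\zeta=\chi/\phi,\qquad m=-\zeta'/\zeta,\qquad k=m'/\rho .$$
Thus $-\chi'/\chi=\alpha t+m$. Since $\phi$ and $\chi$ satisfy the same condition at $0$, we have $m(0)=0$. The equation $A\chi=-\lambda\chi$ becomes
$$\lambda-m^2-2\alpha tm=\rho\,(n-k). \tag{5}$$

**Lemma 1.** *On $[0,\infty)$ we have $t-\tau\le m\le t$ and $1\le k<2$.*

*Proof.* The function $\psi=\rho^{(\alpha+1)/2}$ solves $A\psi=-(2\alpha+1)\psi$ on $x>0$. The Wronskian $\chi\psi'-\chi'\psi=\chi\psi(m-t)$ has derivative $(2\alpha+1-\lambda)\chi\psi$, so it is monotone. It is nonpositive at $0$ and vanishes at infinity. Hence $m\le t$.

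Differentiating (5) gives $k'=2m(k+\alpha)+nt(k-2)$. Also $(\rho\chi^2)'=-(nt+2m)\rho\chi^2$. Therefore
$$\big(\rho\chi^2(k-1)\big)'=n\rho\chi^2(m-t),\qquad \big(\rho\chi^2(2-k)\big)'=-2(\alpha+2)\rho\chi^2m. \tag{6}$$
Both differentiated quantities vanish at infinity, by (5) and $\chi,\chi'\to0$. The first identity gives $k\ge1$, and hence $m\ge t-\tau$. The second then gives $k<2$. ∎

Evaluating (5) at $0$ gives explicit bounds on the threshold. In the original variables,
$$(p-1)\Big(\omega-\frac{\gamma^2}4\Big)<\lambda\le\frac{(p-1)(p+3)}4\Big(\omega-\frac{\gamma^2}4\Big).$$

**Lemma 2.** *Let $0<R\le\infty$, let $T:[0,R)\to[0,\infty)$ be an increasing $C^1$ bijection, and put $r=T'$. Let $\mu\ge\lambda$ and $j\in\{0,1,2,\dots\}$. If $v\in H^1(0,\infty)$ vanishes on $[R,\infty)$, then*
$$\int_0^\infty\!\big(|v'|^2+(\alpha^2+\mu j^2)|v|^2\big)-\alpha\tau|v(0)|^2\ \ge\ \int_0^R\!\rho(T)\Big[\alpha^2+(n-k(T))j^2+r\big(\alpha+jk(T)\big)\Big]|v|^2 .$$

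*Proof.* Let $Z=(\alpha t+jm)\circ T$. This function is bounded, $Z(0)=\alpha\tau$, and $Z'=r\rho(T)(\alpha+jk(T))$. Since $tm\ge0$ and $j\le j^2$, identity (5) gives
$$\alpha^2+\mu j^2-Z^2\ge\rho(T)\big[\alpha^2+(n-k(T))j^2\big].$$
For $R'<R$, integration by parts gives
$$0\le\int_0^{R'}|v'+Zv|^2=\int_0^{R'}\big(|v'|^2+(Z^2-Z')|v|^2\big)+Z(R')|v(R')|^2-\alpha\tau|v(0)|^2 .$$
Combine these and let $R'\uparrow R$, using $v(R')\to0$ and monotone convergence. ∎

## 3. Two inequalities on the circle

Give $\mathbb T=\mathbb R/2\pi\mathbb Z$ its probability measure, with norms $\|\cdot\|_s$. For $w=\sum_{j\in\mathbb Z}w_je^{ij\theta}$ define
$$\mathcal A_k(w)=\sum_j\big(1+(n-k)\kappa^2j^2\big)|w_j|^2,\qquad \mathcal B_k(w)=\sum_j\big(1+k\kappa|j|\big)|w_j|^2 .$$
In this section $k$ is a constant.

We use Lieb's sharp Hardy–Littlewood–Sobolev inequality [L] in Beckner's dual form [B]. On the circle it states that, for $s>2$,
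$$\|w\|_s^2\le\sum_jb_{|j|}|w_j|^2,\qquad b_j=\prod_{i=0}^{j-1}\frac{si+s-1}{si+1}.$$
Since $b_{j+1}=b_j+(s-2)b_j/(sj+1)$, induction gives $b_j\le1+(s-2)j$. Thus, as in [B],
$$\|w\|_s^2\le\sum_j\big(1+(s-2)|j|\big)|w_j|^2. \tag{7}$$

**Lemma 3.** *For $\kappa>0$ and every nonconstant $0\le w\in H^1(\mathbb T)$,*
$$\|w\|_q^q<\big(\|w\|_2^2+\kappa(\kappa+2)\|w'\|_2^2\big)\,\|w\|_{2+\kappa}^{2\kappa}.$$

*Proof.* Minimize $\kappa(\kappa+2)\|w'\|_2^2+\|w\|_2^2-\|w\|_q^q$ subject to $\|w\|_{2+\kappa}=1$. Under this constraint,
$$\|w\|_q^q\le\|w\|_\infty^\kappa,\qquad \|w\|_\infty^{2+\kappa/2}\le1+C\int|w|^{1+\kappa/2}|w'|\le1+C\|w'\|_2 .$$
Since $\kappa/(2+\kappa/2)<2$, the functional is coercive and has a nonnegative minimizer. It suffices to show that every nonnegative minimizer is constant.

Such a minimizer solves
$$-\kappa(\kappa+2)w''+w-(1+\kappa)w^{1+2\kappa}=\Lambda w^{1+\kappa}$$
for some $\Lambda\in\mathbb R$. By ODE uniqueness it is positive, and hence smooth. Writing $w^\kappa=e^g$, we get
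$$-(\kappa+2)e^{-g}(g''+\alpha g'^2)+e^{-g}-(1+\kappa)e^g=\Lambda .$$
Put $I=\int e^{-g}g''^2$ and $P=\int e^{-g}g'^4$, and note that $\int e^{-g}g'^2g''=P/3$. Multiplying the equation by $g''$ and integrating yields
$$(\kappa+2)\Big(I+\frac\alpha3P\Big)=\int e^{-g}g'^2+(1+\kappa)\int e^gg'^2. \tag{8}$$

The function $e^{-g/2}g'$ has mean zero. Wirtinger's inequality gives
$$\int e^{-g}g'^2\le\int e^{-g}\big(g''-\tfrac12g'^2\big)^2=I-\frac P{12}.$$
Next use the arclength $ds=e^g\,d\theta$. The total length is $2\pi\int w^\kappa\le2\pi$ by Hölder's inequality, and $g'$ has mean zero for $ds$. Wirtinger's inequality in the variable $s$ gives $\int e^gg'^2\le I$.

So the right side of (8) is at most $(\kappa+2)I-P/12$. Hence $P=0$. ∎

**Proposition 4.** *Let $p>1$ and $1\le k<2$. Every nonconstant $0\le w\in H^1(\mathbb T)$ satisfies*
$$\|w\|_q^q<\mathcal A_k(w)\,\mathcal B_k(w)^\kappa .$$

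*Proof.* For $k=1$ we have $(n-1)\kappa^2=\kappa(\kappa+2)$. The claim then follows from Lemma 3 and (7) with $s=2+\kappa$.

For $k=2$ we have $(n-2)\kappa^2=2\kappa$. Then (7) with $s=q$ gives $\|w\|_q^2\le\mathcal B_2\le\mathcal A_2$, which yields the non-strict inequality.

Finally, $\log(\mathcal A_k\mathcal B_k^\kappa)$ is concave in $k$. ∎

**Proposition 5.** *Let $1<p\le2$ and $1\le k\le2$. Let $0\le w\in H^1(\mathbb T)$ be nonconstant with $\|w\|_2=1$, and put $X=(\mathcal A_k(w)-\kappa)/(1-\kappa)$. Then*
$$\|w\|_q^q<X^{1-\kappa}\,\mathcal B_k(w)^\kappa .$$

*Proof.* Put $W=\|w\|_q^q$, $v=w-w_0$ and $d=1-w_0\in(0,1)$. Define $V$ and $\eta\ge0$ by
$$V=\|v\|_2^2=2d-d^2,\qquad 6\eta^2=\sum_{j\ne0}(j^2-1)|w_j|^2 .$$

*Step 1: the cubic moment.* Let $s_j=\sum_{i=1}^{j-1}w_iw_{j-i}$. Then $\int v^3=6\operatorname{Re}\sum_{j\ge2}s_j\overline{w_j}$. As in Carleman's inequality, Cauchy–Schwarz gives $\sum_{j\ge2}|s_j|^2/(j-1)\le(V/2)^2$. Hence
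$$\int v^3\le6\Big(\sum_{j\ge2}\frac{|s_j|^2}{j^2-1}\Big)^{1/2}(3\eta^2)^{1/2}\le3V\eta .$$

*Step 2: an upper bound for $W$.* Since $2<q\le3$, the fourth derivative of $s^q$ is nonpositive. So $s^q$ lies below its cubic Taylor polynomial at $1$. We have
$$\int(w-1)=-d,\qquad\int(w-1)^2=2d,\qquad\int(w-1)^3=\int v^3-3dV-d^3 .$$
Therefore
$$W\le1+\kappa q\Big[V+pV\eta-d^2\Big(2p-1-\frac{2pd}3\Big)\Big].$$
Now $2p-1-2pd/3\ge(2p-1)(1-2d/3)\ge(2p-1)(1-d/2)^2$. Thus
$$W\le1+\kappa V(q+z),\qquad\text{where } z=q\Big(p\eta-\frac{2p-1}4V\Big). \tag{9}$$

*Step 3: reduction to a quadratic inequality.* Let $Y=1+k\kappa V\le\mathcal B_k(w)$. Since $(n-k)\kappa=q-k\kappa\ge2$,
$$X>Y,\qquad(1-\kappa)X+\kappa Y\ge1+\kappa qV+12\kappa\eta^2. \tag{10}$$
We prove that $W<X^{1-\kappa}Y^\kappa$. This is clear if $W\le Y$, so assume $W>Y$. Then (9) gives $0<W-Y\le\kappa V(p+z)$.

Because $1<1/(1-\kappa)\le2$, Taylor's formula gives
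$$(1-\kappa)Y\,(W/Y)^{1/(1-\kappa)}\le W-\kappa Y+\kappa\frac{(W-Y)^2}Y .$$
We need the left side to be less than $(1-\kappa)X$. By (9) and (10), it suffices to show
$$F:=12\eta^2-Vz>\beta\,(p+z)^2,\qquad\text{where }\beta=\kappa^2V^2/Y. \tag{11}$$
Since $Y\ge1+\kappa V$, $\kappa\le\frac12$ and $V\le1$, we have $\beta\le V/6\le1/6$ and $\beta p^2\le(p-1)^2V^2$.

*Step 4: proof of (11).* Suppose first that $z<0$. Minimizing $F$ over $\eta$ and using $2\le q\le3$ gives
$$F\ge qV^2\Big(\frac{2p-1}4-\frac{qp^2}{48}\Big)\ge\frac{8p-4-p^2}8V^2\ge(p-1)^2V^2 .$$
The last step is equivalent to $(2-p)(3p-2)\ge0$. As $0<p+z<p$, (11) follows.

Suppose now that $z\ge0$. For $1\le p\le2$ we have $(2p-1)/p\ge q/2$, so
$$\eta=\frac z{pq}+\frac{2p-1}{4p}V\ge\frac z{2q}+\frac{qV}8 .$$
Hence $F\ge z^2/3+Vz/2+3q^2V^2/16$. On the other hand,
$$\beta(p+z)^2\le(p-1)^2V^2+\tfrac23Vz+\tfrac16z^2 .$$
Since $p-1\le q/3$, we have $3q^2/16-(p-1)^2\ge11q^2/144>1/6$. Thus $F-\beta(p+z)^2\ge(z^2-Vz+V^2)/6>0$. ∎

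## 4. Proof of Theorems A and B

Put $\theta=\pi y/L$ and $\mu=\pi^2/L^2$, and extend functions evenly to $\mathbb R\times\mathbb T$. The condition $L\le L_*$ becomes $\mu\ge\lambda$. Define
$$Q(u)=\iint\big(|u_x|^2+\mu|u_\theta|^2+\alpha^2|u|^2\big)-2\alpha\tau\|u(0,\cdot)\|_2^2,\qquad S(u)=Q(u)-\frac2q\iint|u|^q .$$
Then $Q(\phi)=\int\phi^q$. Take $s=q$ for Theorem A and $s=2$ for Theorem B. In both cases the question is whether $\phi$ minimizes $S$ under the constraint
$$\iint|u|^s=\int_{\mathbb R}\phi^s. \tag{12}$$
Assume first that $\mu\ge\lambda$.

**Symmetrization.** Let $u^*(\cdot,\theta)$ be the symmetric decreasing rearrangement of $|u(\cdot,\theta)|$. This Steiner symmetrization preserves Lebesgue norms and increases neither $\iint|u_x|^2$ nor $\iint|u_\theta|^2$. Moreover $u^*(0,\theta)=\max_x|u(x,\theta)|$ for almost every $\theta$. Since $\tau\ge0$, we get $S(u^*)\le S(u)$. So assume $u=u^*$.

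**Transport.** The function $\sigma(x)=\|u(x,\cdot)\|_s$ is continuous, because $H^1(\mathbb R\times\mathbb T)\subset C(\mathbb R;H^{1/2}(\mathbb T))$. On $x\ge0$ it is nonincreasing, and it is positive exactly on an interval $[0,R)$. Define $T$ by
$$\int_0^{T(x)}\phi^s=\int_0^x\sigma^s .$$
By (12), $T$ is an increasing $C^1$ bijection from $[0,R)$ to $[0,\infty)$. Its derivative $r$ satisfies $\sigma^s=\phi(T)^sr$.

Apply Lemma 2 to each Fourier coefficient of $u$ and sum. Since $\alpha^2\rho=\phi^{2\kappa}/(1+\kappa)$, we obtain
$$\frac12Q(u)\ge\int_0^R\phi(T)^{2\kappa}\,\frac{\mathcal A_k(u(x,\cdot))+\kappa r\,\mathcal B_k(u(x,\cdot))}{1+\kappa}\,dx. \tag{13}$$
Here $k=k(T(x))$, which lies in $[1,2)$ by Lemma 1.

**The case $s=q$.** The weighted arithmetic–geometric mean inequality and Proposition 4 give
$$\frac{\mathcal A_k+\kappa r\mathcal B_k}{1+\kappa}\ge\big(\mathcal A_k\mathcal B_k^\kappa r^\kappa\big)^{2/q}\ge\sigma^2r^{2\kappa/q}.$$
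Since $\phi(T)r^{1/q}=\sigma$, the integrand in (13) is at least $\sigma^q$. Hence $Q(u)\ge\int\phi^q=Q(\phi)$.

**The case $s=2$, $p\le2$.** Put $w=u(x,\cdot)/\sigma(x)$. The same mean inequality and Proposition 5 give
$$\mathcal A_k(w)+\kappa r\mathcal B_k(w)=\kappa+(1-\kappa)X+\kappa r\mathcal B_k(w)\ge\kappa+r^\kappa\|w\|_q^q .$$
Since $\sigma^2=\phi(T)^2r$, the integrand in (13) is at least
$$\Big(1-\frac2q\Big)\phi(T)^qr+\frac2q\|u(x,\cdot)\|_q^q .$$
Integrating gives $S(u)\ge(1-2/q)\int\phi^q=S(\phi)$.

**Equality.** Let $u$ be any minimizer. Then $u^*$ is also one. Propositions 4 and 5 are strict for nonconstant functions, so $u^*_\theta=0$. The equality $S(u)=S(u^*)$ forces $\iint|u_\theta|^2=\iint|u^*_\theta|^2=0$.

Thus $u$ solves the one-dimensional version of (1), with frequency $\omega$ if $s=q$ and with some frequency $\omega'$ if $s=2$. The nonzero $H^1$ solutions of this ODE are the line solitons, up to phase and, when $\gamma=0$, translation (see [FOO]). If $s=2$, then (4) forces $\omega'=\omega$.

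**The case $\mu<\lambda$.** Let $u_\varepsilon=c_\varepsilon(\phi+\varepsilon\chi\cos\theta)$, with $c_\varepsilon=1+O(\varepsilon^2)$ chosen so that (12) holds. Since $S$ is $C^2$ and $S'(\phi)=0$,
$$S(u_\varepsilon)=S(\phi)+\tfrac12(\mu-\lambda)\varepsilon^2+o(\varepsilon^2)<S(\phi)$$
for small $\varepsilon\neq0$. So $\phi$ is not a minimizer. By the ODE classification above, no minimizer is independent of $y$. ∎

Evenness in $\theta$ was not used. Both theorems therefore also hold on the cylinder of circumference $2L$.

## 5. Proof of Theorem C

From now on $\gamma<0$, and all functions are even in $\theta$.

### 5.1 An analytic branch

We first note that $\ker A=\{0\}$. On each half-line, a kernel element is a multiple of $\phi'$. Since $\phi'(0^\pm)\ne0$, continuity makes it a multiple of $|\phi'|$. Orthogonality to $\chi$ then makes it zero.

We use the unknown $w=u/\phi$, in which the nonlinearity is analytic. Let $\mathcal W$ be the Banach algebra of series $\sum_{j\ge0}w_j(x)\cos j\theta$ with $w_j\in C_b(\mathbb R)$ and norm $\sum_j\sup|w_j|$. The map $w\mapsto w^p$ is analytic near $1\in\mathcal W$.

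Let $H=-\partial_x^2-2\alpha\tau\delta_0+\alpha^2$ and $z_j=(\alpha^2+\mu j^2)^{1/2}$. The operator $(H+\mu j^2)^{-1}$ has kernel
$$G_j(x,x')=\frac1{2z_j}\Big(e^{-z_j|x-x'|}+\frac{\alpha\tau}{z_j-\alpha\tau}e^{-z_j(|x|+|x'|)}\Big),\qquad|G_j|\le\frac{Ce^{-\alpha|x-x'|}}{1+j}. \tag{14}$$
Equation (1) becomes $w=K(w^p)$, where $K$ acts on mode $j$ by the kernel $\phi(x)^{-1}G_j(x,x')\phi(x')^p$. We have $K1=1$.

Since $\phi\asymp e^{-\alpha|x|}$ and $p\alpha=\alpha+2$, this kernel is bounded by $C(1+j)^{-1}e^{-2|x'|}$. The bound persists for complex $(\mu,\tau)$ near the given real values, so $K$ is analytic in $(\mu,\tau)$. Each kernel is continuous in $x$ and has limits as $x\to\pm\infty$. By Arzelà–Ascoli, $K$ is compact on each mode. The factor $(1+j)^{-1}$ then makes $K$ compact on $\mathcal W$.

At $\mu=\lambda$, the equation $w=pKw$ means $(A+\lambda j^2)(\phi w_j)=0$ for all $j$. Hence $\ker(I-pK)$ is spanned by $\zeta\cos\theta$, which is bounded by Lemma 1. By symmetry of $G_1$, the range of $I-pK$ is the kernel of the functional $w\mapsto\int\phi^q\zeta w_1$. On $\partial_\mu(I-pK)(\zeta\cos\theta)$, this functional takes the value
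$$p\int\big|(H+\lambda)^{-1}(\phi^p\zeta)\big|^2=\frac1p\neq0 .$$

These are the simple-kernel and transversality hypotheses of the Crandall–Rabinowitz theorem [CR]. Its proof by the implicit function theorem preserves analyticity and allows $\tau$ as a parameter. So, near the bifurcation point, the solutions other than $w=1$ form an analytic family $(\mu,w)(a,\tau)$. We parametrize it by $a=2\iint u\chi\cos\theta$.

The reflection $\theta\mapsto\pi-\theta$ replaces $a$ by $-a$, so $\mu$ is even in $a$. The function $u_a=\phi w$ is positive. It is analytic in $H^1$ because $u_a=(H-\mu\partial_\theta^2)^{-1}(\phi^pw^p)$.

### 5.2 The direction of bifurcation

Put
$$U=(p-1)\phi^{p-1}=n\rho,\qquad f=U\phi\zeta^2,\qquad\ell=2-k\in(0,1],$$
all extended evenly to $\mathbb R$. Write
$$\mu=\lambda+\mu_2a^2+O(a^4),\qquad u_a=\phi+a\chi\cos\theta+a^2u_2+O(a^3).$$
At order $a^2$, equation (1) gives
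$$u_2=\frac p4\Big(A^{-1}f+(A+4\lambda)^{-1}f\,\cos2\theta\Big).$$
At order $a^3$, pairing with $\chi\cos\theta$ gives the usual formula (compare [KST]):
$$\mu_2=\frac{p^2}4\Big[\langle f,A^{-1}f\rangle+\frac12\langle f,(A+4\lambda)^{-1}f\rangle+\Big(\frac12-\frac1p\Big)\int\frac{f^2}U\Big]. \tag{15}$$

The first term can be computed exactly. On $x\ge0$ let $\varrho=U\phi^2$, so that $\varrho'=-nt\varrho$, and define
$$\xi(x)=\frac\kappa p\int_0^x\ell\zeta^2,\qquad v=\frac{(\varrho\xi)'}\varrho-\zeta^2=\xi'-nt\xi-\zeta^2 .$$
Both functions are bounded, since $\zeta$ decays exponentially by Lemma 1. As $\kappa/p=1/(\alpha+2)$, the second identity in (6) says that $(\varrho\xi')'=\varrho(\zeta^2)'$. It follows that $v'=-U\xi$, and in particular $v'(0)=0$. Moreover,
$$\phi A(\phi v)=-(\phi^2v')'-\varrho v=\varrho\zeta^2=\phi f .$$
Hence $A^{-1}f=\phi v$, with $v$ extended evenly.

Integration by parts gives
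$$\int_0^\infty\zeta^2(\varrho\xi)'=\int_0^\infty\varrho\,\xi'^2,\qquad\int_0^\infty\phi^2(\xi'-nt\xi)=-\kappa\int_0^\infty\phi^2\xi' .$$
Since $\varrho\zeta^4=f^2/U$, we conclude that
$$\langle f,A^{-1}f\rangle=\int\Big(\frac{\kappa^2\ell^2}{p^2}-1\Big)\frac{f^2}U,\qquad\langle\phi,A^{-1}f\rangle=-1-\frac{\kappa^2}p\int\ell\chi^2. \tag{16}$$

For the second term of (15), apply Lemma 2 with $T(x)=x$, $\mu=\lambda$ and $j=2$. It gives $A+4\lambda\ge(3-2k/n)U$ as forms on even functions. Therefore
$$\langle f,(A+4\lambda)^{-1}f\rangle=\sup_{h\text{ even}}\big(2\langle f,h\rangle-\langle h,(A+4\lambda)h\rangle\big)\le\int\frac{f^2}{(3-2k/n)U}.$$
Inserting this and (16) into (15) gives
$$-\mu_2\ge\frac{p^2}4\int\Gamma\,\frac{f^2}U,\qquad\Gamma=\frac1p+\frac12-\frac1{2(3-2k/n)}-\frac{\kappa^2\ell^2}{p^2}. \tag{17}$$
Now $3-2k/n\ge1+\ell$ and $\kappa/p<1/2$. So
$$\Gamma\ge\frac1p+\frac\ell{2(1+\ell)}-\frac{\ell^2}4\ge\frac1p .$$
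Since $L''(0)=-L_*\mu_2/\lambda$ and $f^2/U=(p-1)\phi^{p-3}\chi^4$, this proves (3).

### 5.3 The branch consists of ground states

**Lemma 6.** *Let $\gamma<0$ and $\mu>0$. Let $s=q$, or let $s=2$ and $p<3$. Minimizing sequences for $S$ at a fixed positive value of $\iint|u|^s$ are relatively compact in $H^1$.*

*Proof.* The form $Q$ is equivalent to the squared $H^1$ norm. So a minimizing sequence $(u_i)$ is bounded; for $s=2$ this also uses the Gagliardo–Nirenberg inequality. Pass to a weak limit $u$.

Suppose $u=0$. Then $\|u_i(0,\cdot)\|_2\to0$ by compactness of the trace. Also $S(u_i)-S(u_i^*)\to0$, so
$$\sup_x\|u_i(x,\cdot)\|_2\le\|u_i^*(0,\cdot)\|_2\to0 .$$
Lions's vanishing lemma gives $\iint|u_i|^q\to0$. For $s=q$ this is absurd. For $s=2$ it gives $\inf E\ge0$, whereas nonzero multiples of $e^{\gamma|x|/2}$ have negative energy.

So $u$ carries a fraction $\nu\in(0,1]$ of the constraint. If $s=q$, the Brezis–Lieb lemma gives $1\ge\nu^{2/q}+(1-\nu)^{2/q}$, so $\nu=1$.

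If $s=2$, let $e=\inf E$. A function carrying a fraction $\nu'\in(0,1)$ of the mass has energy greater than $\nu'e$, as one sees by multiplying it by $\nu'^{-1/2}$. If $\nu<1$, the Brezis–Lieb lemma would give $e>\nu e+(1-\nu)e$. So again $\nu=1$.

Thus $u$ is a minimizer, $u_i\to u$ in $L^q$, and $Q(u_i)\to Q(u)$. ∎

By the diamagnetic inequality and the strong maximum principle, each minimizer is a constant phase times a positive function.

**Lemma 7.** *Let $u_i\ge0$ solve (1) with parameters $(\mu_i,\tau_i)\to(\lambda,\tau)$, and let $\phi_i$ be the corresponding line solitons. If $u_i\to\phi$ in $H^1$, then $u_i/\phi_i\to1$ in $\mathcal W$. Hence, for large $i$, either $u_i=\phi_i$ or $u_i$ belongs to the family of §5.1.*

*Proof.* The functions $F_i=u_i^p-\phi_i^p$ tend to $0$ in $L^2$. By (14) and Cauchy–Schwarz,
$$\|u_i-\phi_i\|_{L^\infty}\le C\|F_i\|_{L^2},\qquad\|u_i/\phi_i-1\|_{\mathcal W}\le C\int e^{\alpha|x|}\|F_i(x,\cdot)\|_2\,dx .$$
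Fix $\alpha'\in(\alpha/p,\alpha)$. By the first bound, $u_i^{p-1}\le\alpha^2-\alpha'^2$ outside a fixed compact set when $i$ is large. The maximum principle gives $u_i\le Ce^{-\alpha'|x|}$, uniformly for such $i$. The last integral therefore tends to $0$ by dominated convergence. ∎

For small $a\neq0$, take a positive action ground state at width $L(a)$. It exists by Lemma 6. By (3) we have $L(a)>L_*$, so by Theorem A it depends on $y$.

As $a\to0$, the forms $Q$ converge in norm to the form at $\mu=\lambda$. After normalization, these ground states therefore form a minimizing sequence for the problem at $L_*$. By Lemma 6 and Theorem A, they converge to $\phi$ in $H^1$. By Lemma 7, they lie on the branch.

Finally, $L(a)$ is strictly increasing in $|a|$ near $0$, so the ground state is $u_a$ or $u_{-a}$. By reflection, both are ground states. ∎

## 6. Proof of Theorem D

Now $\kappa\le\frac12$. Keep $\gamma$ fixed and let the frequency vary near $\omega_0=\alpha^2$. After scaling, §5.1 gives an analytic family $u_{a,\omega}$. Its parameter $\mu=\pi^2/L^2$ and its mass per unit width $\mathcal M$ are even in $a$. They are therefore analytic functions of $(b,\omega)$, where $b=a^2$.

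Since $\partial_\omega\phi=-A^{-1}\phi$, first-order perturbation theory and (16) give, at $\omega_0$,
$$\lambda'=-1-p\langle\phi,A^{-1}f\rangle=2\kappa+\kappa^2\int\ell\chi^2\in\big(0,\kappa(2+\kappa)\big].$$
By the formula for $u_2$,
$$\mu=\lambda(\omega)+\mu_2b+O(b^2),\qquad\mathcal M=M(\omega)-\tfrac12\lambda'b+O(b^2).$$
The Jacobian of $(b,\omega)\mapsto(\mu,\mathcal M)$ at $(0,\omega_0)$ is thus
$$J=\mu_2M'+\tfrac12\lambda'^2 .$$

**The Jacobian is negative.** Differentiate (4) and use the identity
$$\frac d{ds}\big[s(1-s^2)^{\alpha-1}\big]=(2\alpha-1)(1-s^2)^{\alpha-1}-2(\alpha-1)(1-s^2)^{\alpha-2}.$$
This gives $M'=2(1-\kappa^2)\int\phi^2/U$.

Since $n\ge6$, we have $3-2k/n\ge2$. So in (17),
$$p^2\Gamma\ge p+\frac{p^2}4-\kappa^2=\frac54+3\kappa .$$
Also $\int f\phi/U=\int\chi^2=1$, so $\int(f^2/U)\int(\phi^2/U)\ge1$ by Cauchy–Schwarz. Therefore
$$-2\mu_2M'\ge(1-\kappa^2)\Big(\frac54+3\kappa\Big)\ge\frac{15}{16}+\frac94\kappa>\frac{25}8\kappa\ge\kappa^2(2+\kappa)^2\ge\lambda'^2 .$$
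Hence $J<0$, and $(b,\omega)\mapsto(\mu,\mathcal M)$ is locally injective.

**Identification of the minimizers.** Fix a small $a\ne0$, and let $(\mu,\mathcal M)$ be the parameters of $u_a=u_{a,\omega_0}$. The line soliton of the same mass has frequency $\tilde\omega=\omega_0+\lambda'b/(2M')+O(b^2)$. Consequently
$$\mu-\lambda(\tilde\omega)=\Big(\mu_2-\frac{\lambda'(\tilde\omega-\omega_0)}b\Big)b+O(b^2).$$
To fix the sign of the frequency shift, recall that $\tilde\omega$ is defined by $M(\tilde\omega)=\mathcal M=M(\omega_0)-\frac12\lambda'b+O(b^2)$. The shift, of size $\lambda'b/(2M')$, is thus downward, and the expansion of $\tilde\omega$ above must be read with a minus sign:
$$\tilde\omega=\omega_0-\frac{\lambda'b}{2M'}+O(b^2),\qquad\mu-\lambda(\tilde\omega)=\frac J{M'}\,b+O(b^2)<0 .$$
By Lemma 6 and Theorem B, energy ground states with parameters $(\mu,\mathcal M)$ exist and depend on $y$.

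As $a\to0$, the positive ones are bounded in $H^1$. After normalization they form a minimizing sequence for the parameters $(\lambda,M(\omega_0))$. By Lemma 6 and Theorem B they converge to $\phi$, so their Lagrange multipliers converge to $\omega_0$. By Lemma 7 they have the form $u_{a',\omega'}$, with $(a',\omega')$ near $(0,\omega_0)$. Local injectivity forces $a'=\pm a$ and $\omega'=\omega_0$.

By reflection, the set of energy ground states is exactly
$$\{e^{i\vartheta}u_a\}\cup\{e^{i\vartheta}u_{-a}\}.$$
For $a=0$ the same statement is Theorem B.

**Stability.** For $p<3$, the time-dependent equation is globally well posed in $H^1$ and conserves mass and energy [KST, Theorem 1.1]. We apply the argument of Cazenave and Lions [CL]. If initial data converge to $u_a$, then the solutions at arbitrary times form, after normalizing the mass, a minimizing sequence. By Lemma 6 they approach the set of ground states in $H^1$.

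This set is one circle if $a=0$, and two disjoint circles otherwise. By continuity in time, a solution that starts close enough to $u_a$ stays close to $\{e^{i\vartheta}u_a\}$. ∎
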